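\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\tp}{\!-\!}
\newcommand{\claim}[2]{\medskip\noindent(#1)\ \emph{#2}\par\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1:}}

\begin{document}

\title{A short proof and a linear-time algorithm for four-in-a-tree
  in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Derhy, Picouleau and Trotignon proved that four terminals of a
  connected triangle-free graph lie in no induced tree exactly when the
  graph is a square structure or a cubic structure. They find the tree
  or the structure in time $O(nm)$. We give a short, self-contained
  proof of their theorem. The parts of the structure are defined
  directly from four paths, and the adjacencies between the parts are
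  derived from one lemma on trees with three leaves.

  The proof uses no induction, and it lowers the running time to
  $O(m)$.
\end{abstract}

\section{Introduction}

Several algorithms that detect induced subgraphs work by looking for an
induced tree through prescribed vertices. With $k$ prescribed vertices,
this is the \emph{$k$-in-a-tree} problem. Chudnovsky and
Seymour~\cite{CS} solved three-in-a-tree in time $O(n^4)$, and Lai, Lu
and Thorup~\cite{LLT} improved this to $O(m\log^2 n)$. In a connected
triangle-free graph, three vertices always lie in an induced tree, as
shown by Derhy and Picouleau~\cite{DP}. For four vertices there are two
obstructions, which are defined in Section~\ref{s:main}.

\begin{theorem}[Derhy, Picouleau and Trotignon, see \cite{DPT}]
  \label{th:dpt}
  A connected triangle-free graph has no induced tree through four
  given vertices of degree one if and only if it is a square or a cubic
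  structure with respect to some ordering of them. The tree or the
  structure can be found in time $O(nm)$.
\end{theorem}

The only earlier proof that we know is the original one. It starts from
a small square structure and inserts the other vertices one at a time,
switching to a cubic structure when needed. An insertion may move old
vertices from one part to another. The two lemmas that handle insertions
go through more than twenty cases, each with its own tree.

Here we prove Theorem~\ref{th:dpt} without insertions, and with running
time $O(m)$. We fix four suitable paths, called a \emph{frame}, and
define every part of the structure from them by taking neighborhoods
and connected components. To check the result, we use the fact that a
path from the fourth vertex can attach to a tree through the other three
in essentially one way (Lemma~\ref{l:tripod}). A frame provides several
such trees, and comparing them determines the attachments. Apart from
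that lemma, only three trees through the four vertices have to be
exhibited.

The two structures come from~\cite{DPT}, as does the route from a tree
to a square and then to a cube. Lemma~\ref{l:tripod} is also known: it
is the first step of the algorithm of~\cite{DPT}, and Liu and
Trotignon~\cite[Lemma~2.2]{LT} extended it to $k$ vertices in graphs of
girth at least~$k$. We include its proof. The idea of applying such a
lemma again, after removing one path from an obstruction, is used
in~\cite{LT} for girth at least five, within an induction on the
vertices. Our contribution is the direct definition of the parts and
their verification in Sections~\ref{s:square} and~\ref{s:cube}, which
replace the two insertion lemmas. No result from the literature is
assumed.

\subsection*{Notation}

Graphs are finite and simple, with $n$ vertices and $m$ edges. We
identify a set of vertices with the subgraph it induces. In particular,
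\emph{paths} and \emph{trees} are always induced, and a path may be a
single vertex. We write $N(X)$ for the set of vertices outside $X$ with
a neighbor in $X$, and $N_Z(v)$ for the set of neighbors of $v$ in $Z$.
Two disjoint sets are \emph{complete} to each other if all edges between
them are present, and \emph{anticomplete} if none is. For the letters
$A,B,D,P,S,T$, dropping the subscript means taking the union; thus
$S=S_1\cup\dots\cup S_4$.

\section{Main results}
\label{s:main}

From now on, $G$ is a connected triangle-free graph and
$x_1,x_2,x_3,x_4$ are distinct vertices of degree one, called the
\emph{terminals}. A \emph{covering tree} is a tree of $G$ that contains
all four. Arbitrary prescribed vertices reduce to this case by attaching
a new pendant vertex to each.

The two structures below are those of~\cite{DPT}, with the conditions
grouped and with $T_i$ written for the set called $S_{i+4}$ there. Parts
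of a partition may be empty unless stated otherwise.

We call $G$ a \emph{cubic structure} if $V(G)$ has a partition, called a
\emph{split}, into sets $A_i,B_i,S_i,T_i$ ($1\le i\le4$) and $R$ such
that for every $i$:
\begin{itemize}
\item[(C1)] $A_i$ is connected, $x_i\in A_i$ and
  $N(A_i)=S_i\neq\emptyset$;
\item[(C2)] $S$ and $T$ are stable, and at most one of $T_1,\dots,T_4$
  is empty;
\item[(C3)] $S_i$ is complete to $T\sm T_i$ and anticomplete to $T_i$;
\item[(C4)] $N(B_i)\subseteq S_i\cup(T\sm T_i)$ and $N(R)\subseteq T$.
\end{itemize}
A \emph{cubic frame} consists of four disjoint, pairwise anticomplete
paths $P_i=x_i\tp\cdots\tp s_i$ such that at most one of the four sets
\[
  T_j=\bigl\{v\notin P : N_P(v)=\{s_1,s_2,s_3,s_4\}\sm\{s_j\}\bigr\}
\]
is empty. In Section~\ref{s:cube} we prove:

\begin{lemma}
  \label{l:cube}
  The following task can be performed in time $O(m)$.
  \begin{description}
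  \item[\normalfont\scshape Input:] $G$, its terminals and a cubic frame.
  \item[\normalfont\scshape Output:] a covering tree, or a split of $G$
    as a cubic structure.
  \end{description}
\end{lemma}

We call $G$ a \emph{square structure} if $V(G)$ has a partition, again
called a \emph{split}, into sets $A_i,S_i$ ($1\le i\le4$) and $R$ such
that:
\begin{itemize}
\item[(S1)] $A_i$ is connected, $x_i\in A_i$ and
  $N(A_i)=S_i\neq\emptyset$, for every $i$;
\item[(S2)] $S_1\cup S_3$ and $S_2\cup S_4$ are stable and complete to
  each other;
\item[(S3)] $N(R)\subseteq S$.
\end{itemize}
A \emph{square frame} consists of four disjoint paths
$P_i=x_i\tp\cdots\tp s_i$ such that the edges between them are exactly
$s_1s_2$, $s_2s_3$, $s_3s_4$, $s_4s_1$. In Section~\ref{s:square} we
prove:

\begin{lemma}
  \label{l:square}
  The following task can be performed in time $O(m)$.
  \begin{description}
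  \item[\normalfont\scshape Input:] $G$, its terminals and a square frame.
  \item[\normalfont\scshape Output:] a covering tree, a cubic frame, or
    a split of $G$ as a square structure.
  \end{description}
\end{lemma}

Both proofs use the same tool. A \emph{tripod} is a tree whose leaves
are exactly three of the terminals. Its \emph{center} is its unique
vertex of degree three. A path $Q$ from $x_i$ to $w$ \emph{approaches} a
set $Z$ if $x_i\notin Z$ and no vertex of $Q\sm\{w\}$ has a neighbor in
$Z$. Such a path is disjoint from $Z$, and it approaches every subset
of~$Z$.

Let $M$ be a path and $w\notin M$ a vertex with a neighbor in $M$. We
obtain $M*w$ from $M\cup\{w\}$ by deleting the vertices of $M$ strictly
between the first and the last neighbor of $w$. These two neighbors are
equal or non-adjacent, because $G$ has no triangle. So $M*w$ is a tree
that contains $w$ and the ends of $M$, and no other vertex of it is a
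leaf.

\begin{lemma}[see \cite{DPT,LT}]
  \label{l:tripod}
  Let $K$ be a tripod, and let $Q=x_i\tp\cdots\tp w$ be a path that
  approaches $K$. Then $N_K(w)$ is empty, or $N_K(w)$ consists of
  exactly two neighbors of the center of $K$, or a covering tree can be
  found in time $O(m)$.
\end{lemma}

\begin{proof}
  Any tree of $K\cup\{w\}$ that contains $w$ and the leaves of $K$
  extends along $Q$ to a covering tree, so we look for such a tree. Let
  $c$ be the center and $L_1,L_2,L_3$ the components of $K\sm\{c\}$. If
  $w$ has a neighbor in $L_j$, call $L_j$ \emph{touched}, and let $L'_j$
  be its subpath from the terminal to the first neighbor of $w$.

  If no $L_j$ is touched, then $N_K(w)=\emptyset$ or $K\cup\{w\}$ is a
  tree. If all are touched, take $\{w\}\cup L'_1\cup L'_2\cup L'_3$. So
  assume that $L_1$ is touched and $L_3$ is not, and consider the tree
  $H=((L_1\cup\{c\})*w)\cup L_3$. If $L_2$ is not touched, take
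  $H\cup L_2$. If it is touched and $L'_2\neq L_2$, take $H\cup L'_2$.
  We are left with $L'_2=L_2$ and, by symmetry, $L'_1=L_1$. Then the
  neighbors of $w$ in $K\sm\{c\}$ are exactly two neighbors of $c$, and
  $wc$ is not an edge since $G$ has no triangle.
\end{proof}

We can now derive Theorem~\ref{th:dpt}, with the improved running time.

\begin{theorem}
  \label{th:main}
  Let $G$ be a connected triangle-free graph with four terminals.
  Exactly one of the following holds:
  \begin{itemize}
  \item[(a)] for some numbering $x_1,x_2,x_3,x_4$ of the terminals, $G$
    is a cubic or a square structure;
  \item[(b)] $G$ has a covering tree.
  \end{itemize}
  A split as in (a) or a tree as in (b) can be computed in time $O(m)$.
\end{theorem}

The absence of triangles and the choice of numbering are implicit in the
statement of~\cite[Theorem~2.3]{DPT}. Both are needed, as one sees by
attaching a terminal to each vertex of $K_4$ or of a $4$-cycle.

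\begin{proof}
  Suppose that $G$ has both a split and a covering tree $H$. As
  $N(A_i)=S_i$, the tree meets every $S_i$. In a square structure this
  gives a $4$-cycle in $H$. In a cubic structure, $H$ cannot meet two of
  the sets $T_j$, since both are complete to the two sets $S_i$ with the
  remaining subscripts. So by symmetry $H$ is disjoint from $T\sm T_1$.
  But $A_1\cup S_1\cup B_1$ contains $x_1$ and not $x_2$, and its
  neighborhood lies in $T\sm T_1$. Thus $H$ is disconnected, which is
  absurd. It remains to give the algorithm. It stops as soon as it has a
  covering tree or a split.

  \step{First step} let $M$ be a shortest path from $x_2$ to $x_3$. It
  avoids $x_4$, which has degree one. Let $Q'$ be a shortest path from
  $x_4$ to the set of vertices with a neighbor in $M$, and let $w'$ be
  its last vertex. Then $Q'$ approaches $M$, so $K=(M*w')\cup Q'$ is a
  tripod with leaves $x_2,x_3,x_4$. Let $c$ be its center.

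  In the same way, find a path $Q=x_1\tp\cdots\tp w$ that approaches $K$
  and has $N_K(w)\neq\emptyset$. Unless Lemma~\ref{l:tripod} gives a
  covering tree, $N_K(w)$ consists of two neighbors of $c$. Renumber the
  terminals so that these lie in the components $P_2$ and $P_4$ of
  $K\sm\{c\}$ that contain $x_2$ and $x_4$. With $P_1=Q$ and
  $P_3=K\sm(P_2\cup P_4)$ we have a square frame.

  \step{Second step} apply Lemma~\ref{l:square} to this frame. If it
  returns a cubic frame, apply Lemma~\ref{l:cube}.

  \step{Complexity analysis} we make three breadth-first searches and
  call each of the three lemmas at most once. Since $G$ is connected,
  this takes time $O(m)$.
\end{proof}

\subsection*{The sets defined by a frame}

The sets $A_i$ and $S_i$ are built in the same way for both kinds of
frame. Put $F=P$ for a square frame and $F=P\cup T$ for a cubic frame,
and let $F_i=F\sm P_i$. The vertex $s_i$ has at least two neighbors in
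$F_i$, so $s_i\ne x_i$. Let $s'_i$ be its neighbor on $P_i$. The path
$P_i\sm\{s_i\}$ is anticomplete to $F_i$, so we may define
\begin{align*}
  A_i&=\text{the component of $G\sm(F_i\cup N(F_i))$ that contains
       $P_i\sm\{s_i\}$},\\
  S_i&=N(A_i).
\end{align*}
Then $s_i\in S_i\subseteq N(F_i)$, and the common condition (S1), (C1)
holds. For $w\in S_i$, let $P_i(w)$ be a shortest path from $x_i$ to $w$
in $A_i\cup\{w\}$. This path approaches $F_i$, so
Lemma~\ref{l:tripod} applies to it and to \emph{every} tripod contained
in $F_i$. Each of these sets, and any one path $P_i(w)$, can be computed
in time $O(m)$.

\section{Proof of Lemma~\ref{l:square}}
\label{s:square}

Take a square frame, with subscripts modulo~4. We show that each of the
three claims below holds unless we find a covering tree or a cubic
frame, in which case we stop. Observe that $F_i$ is a tripod with center
$s_{i+2}$, whose neighbors in $F_i$ are $s_{i-1}$, $s_{i+1}$ and
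$s'_{i+2}$.

\claim{1}{Every $w\in S_i$ satisfies $N_{F_i}(w)=\{s_{i-1},s_{i+1}\}$.}

Suppose that this fails for some $w\in S_1$. By Lemma~\ref{l:tripod} and
symmetry, $N_{F_1}(w)=\{s_2,s'_3\}$. Then $(P_3\sm\{s_3\})\cup\{w\}$ is
a path from $x_3$ to $w$ that approaches $F_3$. As $w$ is adjacent to
$s_2$ and not to $s_4$, Lemma~\ref{l:tripod} gives
$N_{F_3}(w)=\{s_2,s'_1\}$. Now the paths
\[
  P_1\sm\{s_1\},\quad P_2,\quad P_3\sm\{s_3\},\quad P_4
\]
form a cubic frame, with $s_3\in T_1$, $s_1\in T_3$ and $w\in T_4$.
Claim~(1) follows.

\medskip

By~(1), $S_1\cup S_3\subseteq N(s_2)$ and $S_2\cup S_4\subseteq N(s_1)$.
Since $G$ has no triangle and $s_1s_2$ is an edge, these two unions are
stable and disjoint. Also, each vertex of $S$ has neighbors in two paths
of the frame, hence in every $F_j$, so it is not in $A$. Therefore each
$A_i$ is a component of $G\sm S$. These four components are distinct,
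because $x_j\in F_i$ for $j\ne i$.

\claim{2}{$S_i$ is disjoint from $S_{i+2}$.}

If, say, $w\in S_1\cap S_3$, then $P_1(w)\cup P_2\cup P_3(w)\cup P_4$ is
a covering tree. Indeed, by~(1) it consists of $w$ and four pairwise
anticomplete paths, each joined to $w$ by one edge. Claim~(2) follows.

\claim{3}{$S_i$ is complete to $S_{i+1}$.}

If, say, $u\in S_1$ and $v\in S_2$ are non-adjacent, then
$P_1(u)\cup P_2(v)\cup P_3\cup P_4$ is a covering tree. Indeed,
$A_1\cup N(A_1)$ and $A_2\cup N(A_2)$ are disjoint, so the first two
paths are disjoint and anticomplete. By~(1), the edges between the four
paths are then $us_4$, $s_4s_3$ and $s_3v$. Claim~(3) follows.

\medskip

So the eight sets $A_i,S_i$ are pairwise disjoint and satisfy (S1) and
(S2). The set $R=V(G)\sm(A\cup S)$ satisfies (S3) because
$N(A)\subseteq S$. We have a split of $G$.

As for the running time, the three claims are tested in time $O(m)$ by
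marking the sets and scanning adjacency lists. For the first claim that
fails, we take one offending vertex or pair and follow the proof. This
costs at most two searches and two calls to Lemma~\ref{l:tripod}. \qed

\section{Proof of Lemma~\ref{l:cube}}
\label{s:cube}

Take a cubic frame. We show that each of the two claims below holds
unless we find a covering tree, in which case we stop. By symmetry it is
enough to prove them for $i=1$. Put $L=P_2\cup P_3\cup P_4$. The set
$F_1=L\cup T$ contains tripods of two kinds, where we use that $T$ is
stable (any two of its vertices have a common neighbor $s_j$).
\begin{itemize}
\item For $t\in T_1$, the set $L\cup\{t\}$ is a tripod with center $t$.
  The neighbors of the center are $s_2,s_3,s_4$.
\item For $\{j,k,l\}=\{2,3,4\}$, $t\in T_j$ and $t'\in T_k$, the set
  $L\cup\{t,t'\}$ is a tripod with center $s_l$. The neighbors of the
  center are $t,t',s'_l$.
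\end{itemize}

\claim{1}{Every $w\in S_i$ satisfies $N_{F_i}(w)=T\sm T_i$.}

Let $w\in S_1$. We apply Lemma~\ref{l:tripod} to $P_1(w)$ and the
tripods above. At most one $T_j$ is empty, so by symmetry
$T_2,T_3\neq\emptyset$. A tripod with center $s_4$ gives
$N_L(w)\subseteq\{s'_4\}$. If $T_1\ne\emptyset$, a tripod of the first
kind gives $N_L(w)\subseteq\{s_2,s_3,s_4\}$. Otherwise
$T_4\ne\emptyset$, and a tripod with center $s_3$ gives
$N_L(w)\subseteq\{s'_3\}$. In both cases we conclude that
$N_L(w)=\emptyset$.

The tripods of the first kind now show that $w$ has no neighbor in
$T_1$. As $w\in N(F_1)$, it has a neighbor in $T_2\cup T_3\cup T_4$. The
tripods of the second kind show that $w$ is adjacent to both or neither
of any two vertices taken from different sets among $T_2,T_3,T_4$. At
least two of these sets are non-empty, so $w$ is complete to their
union. Claim~(1) follows.

\medskip

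Let $D_i$ be the component of $G\sm T$ that contains $x_i$. The set
$A_i\cup S_i$ is connected and disjoint from $F_i\supseteq T$, so
$P_i\subseteq A_i\cup S_i\subseteq D_i$.

\claim{2}{If $T_i\neq\emptyset$, then no vertex of $D_i$ has a neighbor
  in $(P\sm P_i)\cup T_i$.}

Otherwise, let $Q=x_1\tp\cdots\tp w$ be a shortest path of $D_1$ from
$x_1$ to the set of vertices with a neighbor in $L\cup T_1$. It
approaches $L\cup T_1$. Choose $t\in T_1$ so that $w$ has a neighbor in
the tripod $L\cup\{t\}$. By Lemma~\ref{l:tripod} and symmetry,
$N_L(w)=\{s_2,s_3\}$.

By~(1), $A_1\cup S_1$ is anticomplete to $L$, so
$w\notin A_1\cup N(A_1)$. Hence $w$ is not on $P_1$ and has no neighbor
in $P_1\sm\{s_1\}$. It is not adjacent to $s_1$ either, since it would
then belong to $T_4$, whereas $w\in D_1$. Thus $N_P(w)=\{s_2,s_3\}$. One
of $T_2,T_3$ is non-empty; say $t'\in T_2$. Then
$N_P(t')=\{s_1,s_3,s_4\}$, and $t'$ is not adjacent to $w$ because both
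are adjacent to $s_3$. So $P\cup\{w,t'\}$ is a covering tree. Claim~(2)
follows.

\medskip

For $i\ne j$, one of $T_i,T_j$ is non-empty, say $T_i$. Since $x_j$ has
a neighbor in $P_j$, Claim~(2) gives $x_j\notin D_i$. So
$D_1,\dots,D_4$ are distinct components of $G\sm T$. Moreover
$N(D_i)\subseteq T\sm T_i$ for every $i$: this follows from~(2) if
$T_i\ne\emptyset$, and is trivial otherwise. Put
\[
  B_i=D_i\sm(A_i\cup S_i),\qquad R=V(G)\sm(D\cup T).
\]
The sets $A_i,B_i,S_i,T_i,R$ partition $V(G)$. Condition (C1) holds by
construction and (C3) holds by~(1). By (C3), any two vertices of $S$
have a common neighbor in $T$, so $S$ is stable and (C2) holds. Since
$B_i$ is anticomplete to $A_i$, we have
$N(B_i)\subseteq S_i\cup N(D_i)$; and $R$ is a union of components of
$G\sm T$. This gives (C4), so we have a split of $G$.

All these sets are computed, and both claims are tested, in time $O(m)$.
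Suppose that (1) fails, and take one offending vertex, say $w\in S_1$.
If $w$ has a neighbor in $L$, then Lemma~\ref{l:tripod} returns a
covering tree for one of the first two tripods in the proof of~(1).
Otherwise, $w$ has a neighbor $t\in T_1$, or it has a neighbor $t$ and a
non-neighbor $t'$ in different sets among $T_2,T_3,T_4$. One scan of $T$
finds these vertices, and Lemma~\ref{l:tripod} returns a covering tree
for $L\cup\{t\}$ or $L\cup\{t,t'\}$ respectively. If (1) holds and (2)
fails, the proof of~(2) finds a covering tree with one search and one
call to Lemma~\ref{l:tripod}. The total time is $O(m)$. \qed

\end{document}
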